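\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\qn}{qn}

\begin{document}
\title{Graphs with maximum degree six, bounded queue number and unbounded stack number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct $6$-regular graphs with queue number at most $12$ and unbounded stack number. The smallest maximum degree previously known for a family with bounded queue number and unbounded stack number was $7$, and $5$ is impossible. This settles a problem of Eppstein, Hickingbotham, Merker, Norin, Seweryn and Wood. We also show that $n$-vertex graphs with maximum degree $7$ and bounded queue number can need $\Omega(n^{1/3})$ stacks, and that this is tight. The best previous exponent, with no restriction on degrees, was $1/9$.
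\end{abstract}

\tableofcontents

\section{Introduction}

We begin with the two parameters being compared.

\begin{defn}
Let $<$ be a linear order on the vertices of a graph. Edges $ab$ and $cd$ \emph{cross} if their ends can be named so that $a<c<b<d$. They \emph{nest} if their ends can be named so that $a<c<d<b$. A \emph{stack} is a set of edges with no crossing pair, and a \emph{queue} is a set of edges with no nesting pair.
\end{defn}

\begin{defn}
An \emph{$s$-stack layout} of $G$ is a linear order on $V(G)$ together with an $s$-colouring of $E(G)$ whose colour classes are stacks. The least such $s$ is the \emph{stack number} $\sn(G)$. Using queues instead gives \emph{$q$-queue layouts} and the \emph{queue number} $\qn(G)$.
\end{defn}

The comparison of these parameters goes back to Heath, Leighton and Rosenberg \cite{HLR}. Dujmovi\'c, Eppstein, Hickingbotham, Morin and Wood \cite{DEHMW} found graphs with queue number at most $4$ and unbounded stack number. Leung \cite{Leung} lowered $4$ to $3$, using a triangulated product $T\boxslash P$ of a tree and a path. Both proofs need vertices of enormous degree, and the resulting lower bounds grow very slowly. This leads to two questions.
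\begin{itemize}
\item What is the least $\Delta_0$ for which some family of graphs with maximum degree $\Delta_0$ has bounded queue number and unbounded stack number?
\item How large can the stack number of an $n$-vertex graph with bounded queue number be?
\end{itemize}
The first question is due to Eppstein, Hickingbotham, Merker, Norin, Seweryn and Wood \cite{EHMNSW}, who proved that $\Delta_0\in\{6,7\}$. Our main result decides between the two values.

\begin{thm}\label{thm:main}
For infinitely many $n$, there is a $6$-regular graph on $n$ vertices with queue number at most $12$ and stack number $\Omega((\log n)^{1/4})$. Consequently $\Delta_0=6$.
\end{thm}

The examples are line graphs of bipartite graphs of the following kind.

\begin{defn}
The \emph{line graph} $L(X)$ has vertex set $E(X)$, with two edges of $X$ adjacent when they share an end.

A matching between two linearly ordered sets is \emph{increasing} if it preserves the order. A bipartite graph is \emph{$t$-monotone} if its two sides can be ordered so that its edge set is a union of $t$ increasing matchings.
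\end{defn}

The lower bound uses nothing about $X$ except its degree and girth.

\begin{thm}\label{thm:line}
If $X$ is a $4$-regular graph of girth $g$, then $\sn(L(X))>g^{1/4}/11$.
\end{thm}

Theorem \ref{thm:main} follows because $X$ can be chosen $7$-monotone (Section \ref{sec:girth}), and then $12$ queues suffice for $L(X)$ (Section \ref{sec:queue}).

On the second question, the best bounds we know of are $\Omega(n^{1/9})$, attained by the strong product of three paths \cite{EHMNSW}, and $O(n^{1/2})$, which Malitz \cite{Malitz} proved for all graphs with $O(n)$ edges. We improve both, and the new bounds meet for maximum degree $7$.

\begin{thm}\label{thm:seven}
(a) For infinitely many $n$, there is an $n$-vertex graph with maximum degree at most $7$, queue number $O(1)$ and stack number $\Omega(n^{1/3})$.

(b) Every $n$-vertex graph with maximum degree at most $7$ and queue number at most $q$ has stack number $O_q(n^{1/3})$.
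\end{thm}

\begin{thm}\label{thm:upper}
Let $q,r$ be positive integers and let $G$ be an $n$-vertex graph with $\qn(G)\le q$. If $G$ is $2r$-colourable, then
\[
\sn(G)=O_{q,r}\bigl(n^{(r-1)/(2r-1)}\bigr).
\]
With no assumption on colourings, $\sn(G)=O_q(n^{1/2-1/(8q-2)})$.
\end{thm}

The case $r=1$ is known \cite{DPW}. The case $r=2$ is tight, already for $3$-colourable graphs (Proposition \ref{prop:three}). We do not determine the exponent for larger $r$.

\subsection{Overview of the proof}

We fix an $s$-stack layout and cut its order into blocks of consecutive vertices. Section \ref{sec:blocks} shows that few triangles meet three blocks, and that few pairs of blocks are joined by an edge. In $L(X)$ a block is a subgraph of $X$, and Section \ref{sec:notation} sets up this point of view. When $X$ is $4$-regular and the blocks are shorter than half its girth, a typical block is a forest with few components (Lemma \ref{lem:components}). Two such forests share few vertices, and this leaves too few meeting points to account for all of $V(X)$. Section \ref{sec:girth} builds $X$ from M\"obius maps, and Sections \ref{sec:main} and \ref{sec:queue} complete Theorem \ref{thm:main}. The polynomial lower and upper bounds are in Sections \ref{sec:seven} and \ref{sec:upper}.

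\subsection{Comparison with the case of $T\boxslash P$}

Our starting point is the argument of Leung \cite{Leung}, which develops that of \cite{DEHMW}. It has three steps.
\begin{itemize}
\item Ramsey arguments produce monotone sequences of vertices joined by monochromatic matchings. Two matched sequences are \emph{bundled} if they have the same direction, and they then interleave. Otherwise they are separated and form a \emph{rainbow}.
\item There are only two directions, so every triangle of sequences contains a bundled pair. The geometry of the hexagonal grid joins these pairs into long chains of interleaving sequences.
\item Fans attached to such a chain force a monochromatic crossing.
\end{itemize}
We keep the central idea: triangles force neighbours to lie close together in the order, and these close pairs link up into long chains. Each step has to change when the degree is $6$.
\begin{itemize}
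\item There are no large stars on which to run a Ramsey argument. We use sequences of length two, which the pigeonhole principle provides. The resulting Lemma \ref{lem:triangle} is a variant of the bound in \cite{EHMNSW} of $s^3$ on the number of vertex-disjoint, pairwise intersecting triangles.
\item The triangles of $L(X)$ form tetrahedra glued at single vertices. There is no surface on which to use the Hex lemma, or the topological overlap theorem applied in \cite{EHMNSW}. Long chains come from counting instead. This follows the observation of Alon, Ding, Oporowski and Vertigan \cite{ADOV} that every $2$-colouring of such a line graph has a large monochromatic component.
\item There are no large fans. The contradiction comes from two chains meeting so often that they close a short cycle of $X$.
\end{itemize}
The lex-monotone orders of \cite{Leung} return in Section \ref{sec:upper}, where we use them to build layouts.

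\section{Triangles and blocks}\label{sec:blocks}

In this section $G$ is any graph with an $s$-stack layout, whose order is $<$ and whose edge colouring is $\phi$. We partition $V(G)$ into $m$ intervals of $<$, called \emph{blocks}.

\begin{defn}
A triangle of $G$ is \emph{split} if its vertices lie in three different blocks. Two different blocks are \emph{adjacent} if an edge of $G$ joins them.
\end{defn}

The next lemma expresses the fact that three sequences cannot pairwise form rainbows.

\begin{lem}\label{lem:triangle}
A family of pairwise vertex-disjoint split triangles has at most $s^3m$ members.
\end{lem}

\begin{proof}
For a split triangle $a<b<c$, record $\phi(ab)$, $\phi(bc)$, $\phi(ac)$ and the block containing $b$. There are $s^3m$ possible records. Suppose that vertex-disjoint split triangles $a<b<c$ and $a'<b'<c'$ have the same record, with $b<b'$.

Both $a$ and $a'$ precede the block of $b$ and $b'$. Since $ab$ and $a'b'$ do not cross, $a'<a$. Both $c$ and $c'$ follow that block. Since $bc$ and $b'c'$ do not cross, $c'<c$. Thus $a'<a<c'<c$, so $a'c'$ and $ac$ cross. They have the same colour, which is a contradiction.
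\end{proof}

\begin{lem}\label{lem:adjacent}
There are at most $2sm$ pairs of adjacent blocks.
\end{lem}

\begin{proof}
Fix a colour, and form the simple graph on the blocks in which two blocks are joined if an edge of this colour joins them. A crossing in this graph involves four different blocks, so it would give a crossing of that colour in $G$. Hence the graph is outerplanar and has at most $2m$ edges. Now sum over the colours.
\end{proof}

\section{Notations}\label{sec:notation}

Let $X$ be a graph with $n$ edges and no isolated vertices, and fix an $s$-stack layout of $L(X)$. Given an integer $\ell\ge1$, cut the order into $m=\lceil n/\ell\rceil$ blocks, each of size $\ell$ except possibly the last.

The $i$-th block is a set of edges of $X$. We write $X_i$ for the subgraph of $X$ consisting of these edges and their ends. For $v\in V(X)$, let $b(v)$ be the number of indices $i$ with $v\in V(X_i)$. Then $1\le b(v)\le\deg_X(v)$, and
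\begin{equation}\label{eq:count}
\sum_{v\in V(X)}b(v)=\sum_{i=1}^m|V(X_i)|.
\end{equation}

\begin{defn}
A vertex $v$ of $X$ is \emph{scattered} if $b(v)\ge3$.
\end{defn}

\begin{cor}\label{cor:scattered}
At most $\chi(X)s^3m$ vertices of $X$ are scattered, where $\chi(X)$ is the chromatic number.
\end{cor}

\begin{proof}
At each scattered vertex choose three incident edges from different blocks. They form a split triangle of $L(X)$. Distinct non-adjacent vertices of $X$ give vertex-disjoint triangles. Apply Lemma \ref{lem:triangle} to each class of a proper colouring of $X$.
\end{proof}

\section{Line graphs of $4$-regular graphs}\label{sec:line}

Let $X$ be $4$-regular with girth $g$ and $n$ edges, so that it has $n/2$ vertices. We use the notations of Section \ref{sec:notation} with $\ell=\lfloor(g-1)/2\rfloor$. Since $\ell\le n$, we have $m\ell\le2n$. Since $2\ell<g$, every $X_i$ and every union $X_i\cup X_j$ is a forest. Let $c_i$ be the number of components of $X_i$, so that
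\begin{equation}\label{eq:forest}
|V(X_i)|=|E(X_i)|+c_i.
\end{equation}
These components play the role of the chains of bundled sequences. The following lemma says that their average size is $\Omega(\ell/s^3)$.

\begin{lem}\label{lem:components}
Let $n_1$ be the number of vertices $v$ with $b(v)=1$. Then
\[
n_1+\sum_{i=1}^m c_i\le10s^3m.
\]
\end{lem}

\begin{proof}
By (\ref{eq:count}) and (\ref{eq:forest}), $\sum_v b(v)=n+\sum_i c_i$. As $X$ has $n/2$ vertices, this says that
\[
\sum_i c_i=\sum_v(b(v)-2)=-n_1+\sum_{v\text{ scattered}}(b(v)-2).
\]
Each term of the last sum is at most $2$. Since $\chi(X)\le5$, Corollary \ref{cor:scattered} shows that there are at most $5s^3m$ terms.
\end{proof}

\begin{lem}\label{lem:meet}
If $i\ne j$, then $|V(X_i)\cap V(X_j)|<c_i+c_j$.
\end{lem}

\begin{proof}
The forest $X_i\cup X_j$ has more vertices than edges, and $X_i,X_j$ are edge-disjoint. So
\[
|V(X_i)|+|V(X_j)|-|V(X_i)\cap V(X_j)|>|E(X_i)|+|E(X_j)|.
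\]
The claim follows from (\ref{eq:forest}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Call $X_i$ \emph{heavy} if $c_i>160s^3$, and \emph{light} otherwise. By Lemma \ref{lem:components}, at most $m/16$ of the $X_i$ are heavy. Together they have at most $m\ell/16\le n/8$ edges, and hence at most $n/4$ vertices.

Therefore at least $n/4$ vertices of $X$ lie in no heavy $X_i$. At most $10s^3m$ of them have $b(v)=1$. Each of the others lies in two light subgraphs $X_i$ and $X_j$, and the corresponding blocks are adjacent in $L(X)$. There are at most $2sm$ such pairs by Lemma \ref{lem:adjacent}, and each pair shares at most $320s^3$ vertices by Lemma \ref{lem:meet}. It follows that
\[
\frac n4\le10s^3m+640s^4m\le650s^4\cdot\frac{2n}{\ell}.
\]
Thus $\ell\le5200s^4$, and $g\le2\ell+2\le10402s^4<(11s)^4$.
\end{proof}

\section{Monotone graphs of large girth}\label{sec:girth}

This section proves the following.

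\begin{prop}\label{prop:girth}
For infinitely many $n$, there is a $4$-regular $7$-monotone bipartite graph with $n$ edges and girth $\Omega(\log n)$.
\end{prop}

We obtain increasing matchings by rounding M\"obius maps close to the identity. This idea comes from the monotone expanders of Bourgain and Yehudayoff \cite{BY}, but no expansion is needed here.

\subsection{Seven increasing matchings}

Put $\tau=1/53$ and
\[
A=\begin{pmatrix}1&\tau\\0&1\end{pmatrix},\qquad
B=\begin{pmatrix}1&0\\-\tau&1\end{pmatrix},\qquad
C_i=A^iB^i\quad(0\le i\le6).
\]
For $x\in[0,1]$ we have
\begin{equation}\label{eq:mobius}
C_i\binom{x}{1}=(1-i\tau x)\binom{g_i(x)}{1},
\qquad\text{where }g_i(x)=\frac{x}{1-i\tau x}+i\tau.
\end{equation}
On $[0,1]$ we have $g_i'\ge1$ and $0\le g_i\le\frac{53}{47}+\frac6{53}<\frac54$.

Let $N$ be a large multiple of $4$. The bipartite multigraph $Y_N$ has left side $\{0,\dots,N-1\}$ and right side $\{0,\dots,5N/4-1\}$. For each left vertex $u$ and each $i$, it has an edge with \emph{label} $i$ from $u$ to the right vertex $\lfloor Ng_i(u/N)\rfloor$.

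Since $g_i'\ge1$, the edges with label $i$ form an increasing matching. Thus $Y_N$ has $9N/4$ vertices, $7N$ edges and maximum degree $7$. We count two parallel edges as a cycle of length $2$.

\subsection{Counting short cycles}

\begin{lem}\label{lem:cycles}
Let $K=16\cdot53^4$, and let $r\ge1$ satisfy $K^r<N$. At most $6\cdot49^r\sqrt{K^rN}$ left vertices of $Y_N$ lie on a cycle of length $2r$.
\end{lem}

\begin{proof}
Write such a cycle as $u_0v_0u_1v_1\cdots v_{r-1}u_r$, where $u_r=u_0$ and the $u_j$ are on the left. Let $i_j$ be the label of $u_jv_j$, and let $k_j$ be the label of $v_ju_{j+1}$. Consecutive edges have different labels, so $i_j\ne k_j$ and $i_j\ne k_{j-1}$, with indices modulo $r$. There are at most $49^r$ sequences of labels. We fix one and bound the number of choices for $u_0$. Put
\[
M_j=C_{k_j}^{-1}C_{i_j},\qquad W=M_{r-1}\cdots M_1M_0.
\]

\emph{The matrix $W$ is not scalar.} It is conjugate to the product of the matrices $A^{i_j-k_j}B^{i_j-k_{j-1}}$ for $j=r-1,\dots,0$. Expand this product using $A^e=I+e\tau E_{12}$ and $B^e=I-e\tau E_{21}$, where $E_{12},E_{21}$ are matrix units. The trace is a polynomial in $\tau$ with integer coefficients and leading term
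\[
(-1)^r\tau^{2r}\prod_j(i_j-k_j)(i_j-k_{j-1}).
\]
Each factor in the product is a non-zero integer of absolute value at most $6$, so the leading coefficient is not divisible by the prime $53$. Hence the trace of $W$ is not an integer. The scalar matrices of determinant $1$ have trace $\pm2$, so $W$ is not one of them.

Write $W=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$. We have shown that
\[
F(x)=\det\left(W\binom x1,\binom x1\right)=-cx^2+(a-d)x+b
\]
is not the zero polynomial. Its coefficients lie in $53^{-4r}\mathbb Z$.

\emph{The value $F(u_0/N)$ is small.} Let $x_j=u_j/N$ and $\xi_j=\binom{x_j}{1}$. Both $Ng_{i_j}(x_j)$ and $Ng_{k_j}(x_{j+1})$ have integer part $v_j$. So (\ref{eq:mobius}) gives
\[
|\det(C_{i_j}\xi_j,\,C_{k_j}\xi_{j+1})|\le1/N.
\]
Let $\eta_j=M_{r-1}\cdots M_j\xi_j$, so that $\eta_0=W\xi_0$ and $\eta_r=\xi_0$. All our matrices have determinant $1$, and hence $|\det(\eta_j,\eta_{j+1})|\le1/N$.

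The operator norms of $M_j$ and $M_j^{-1}$ are at most $(1+6\tau)^4<2$, and $1\le|\xi_j|\le\sqrt2$. Thus $|\eta_j|\ge2^{-r}$, and the angle $\theta_j$ from $\eta_j$ to $\eta_{j+1}$ satisfies $|\sin\theta_j|\le4^r/N$. Using $|\sin(\alpha+\beta)|\le|\sin\alpha|+|\sin\beta|$, we get
\[
|F(x_0)|=|\det(\eta_0,\eta_r)|\le|\eta_0||\eta_r|\,\frac{r4^r}{N}\le\frac{2r8^r}{N}\le\frac{16^r}{N}.
\]

Divide $F$ by its leading coefficient. The result is a monic polynomial of degree at most $2$, whose absolute value at $x_0$ is at most $K^r/N<1$. It is therefore not constant, and $x_0$ is within $\sqrt{K^r/N}$ of one of its complex roots. This leaves at most $2(2\sqrt{K^rN}+1)\le6\sqrt{K^rN}$ choices for $u_0$.
\end{proof}

\subsection{Pass to a regular subgraph}

Following Alon, Friedland and Kalai \cite{AFK}, we find a regular subgraph using this case of a theorem of Olson.

\begin{thm}[\cite{Olson}]\label{thm:olson}
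Every sequence of more than $3\nu$ elements of $(\mathbb Z/4\mathbb Z)^\nu$ has a non-empty subsequence with sum zero.
\end{thm}

\begin{proof}[Proof of Proposition \ref{prop:girth}]
Let $R$ be the largest integer with $(49\sqrt K)^R\le N^{1/4}$. Then $R=\Omega(\log N)$ and $K^R<N$. Summing Lemma \ref{lem:cycles} over $r\le R$, we see that at most $12N^{3/4}$ left vertices lie on cycles of length at most $2R$. Delete all edges at these vertices.

What remains is a simple graph of girth greater than $2R$, with $\nu=9N/4$ vertices and at least $7N-84N^{3/4}$ edges. For large $N$ this exceeds $3\nu=27N/4$. Apply Theorem \ref{thm:olson} to the incidence vectors of the edges. We obtain a non-empty set of edges in which every degree is divisible by $4$. As degrees are at most $7$, these edges and their ends form a $4$-regular graph $X$.

The graph $X$ is $7$-monotone and has girth greater than $2R$. Its number $n$ of edges satisfies $2R<n\le7N$. So $n$ tends to infinity with $N$, and the girth is $\Omega(\log n)$.
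\end{proof}

\section{Proof of main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $X$ from Proposition \ref{prop:girth}. Its line graph is $6$-regular and has $n$ vertices. Theorem \ref{thm:line} gives $\sn(L(X))=\Omega((\log n)^{1/4})$, and Proposition \ref{prop:queue} below gives $\qn(L(X))\le12$. Hence $\Delta_0\le6$. Since $\Delta_0\in\{6,7\}$ by \cite{EHMNSW}, we conclude that $\Delta_0=6$.
\end{proof}

\section{$L(X)$ has queue number at most $12$}\label{sec:queue}

We state the bound for any number of matchings, as it is used again in Section \ref{sec:seven}.

\begin{prop}\label{prop:queue}
If $X$ is $t$-monotone, then $\qn(L(X))\le2(t-1)$.
\end{prop}

\begin{proof}
Partition $E(X)$ into increasing matchings $E_1,\dots,E_t$. List $E_1$ first, then $E_2$, and so on, each in the order inherited from its ends. An edge of $L(X)$ joins some $e\in E_i$ to some $f\in E_j$ with $i<j$. Colour it by the number $j-i$ and by the side of $X$ containing the common end of $e$ and $f$. This uses at most $2(t-1)$ colours.

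Let $ef$ and $e'f'$ have the same colour, where $e<f$, $e'<f'$ and $e<e'$. It suffices to show $f<f'$. If $e$ is in an earlier matching than $e'$, then $f$ is in an earlier matching than $f'$. Otherwise $e,e'$ lie in one matching and $f,f'$ lie in another. The common end of $e,f$ then precedes the common end of $e',f'$ on the same side of $X$, so again $f<f'$.
\end{proof}

\section{Polynomial lower bounds}\label{sec:seven}

With degree $7$ the count in Lemma \ref{lem:components} has room to spare, and we can use blocks of linear size. Girth is replaced by expansion. Line graphs of graphs with degrees $4$ and $5$ were used in a similar way by Linial, Matou\v sek, Sheffet and Tardos \cite{LMST}, to force large monochromatic components. To keep the queue number bounded, we start from monotone expanders. Write $[N]=\{1,\dots,N\}$.

\begin{thm}[Bourgain and Yehudayoff \cite{BY}]\label{thm:BY}
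There are constants $d$ and $\varepsilon>0$ such that, for infinitely many $N$, there are strictly increasing partial maps $\psi_1,\dots,\psi_d$ from $[N]$ to $[N]$ with $|\bigcup_i\psi_i(S)|\ge(1+\varepsilon)|S|$ whenever $|S|\le N/2$.
\end{thm}

The \emph{support} of an $N\times N$ matrix $P$ is the bipartite graph on two copies of $[N]$ with an edge $xy$ whenever $P(x,y)\ne0$.

\begin{cor}\label{cor:mixing}
For every $\delta\in(0,1)$ there is $t$ such that the following holds for infinitely many $N$. There is a symmetric stochastic $N\times N$ matrix $P$ with $t$-monotone support, such that for all $S,S'\subseteq[N]$,
\begin{equation}\label{eq:mixing}
\sum_{x\in S,\,y\in S'}P(x,y)\le\frac{|S||S'|}{N}+\delta\sqrt{|S||S'|}.
\end{equation}
Moreover, $P^2$ satisfies (\ref{eq:mixing}) and has $t^2$-monotone support. Both supports are monotone in the usual order of $[N]$.
\end{cor}

\begin{proof}
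Form a simple graph on $[N]$ by joining $x$ to each $\psi_i(x)\ne x$. Its maximum degree is at most $2d$, and at least $\varepsilon|S|$ edges leave each set $S$ with $|S|\le N/2$. Let $\Lambda$ be its Laplacian. By the discrete Cheeger inequality \cite{Mohar}, the eigenvalues of $\Lambda$ on the vectors of sum zero are at least $\varepsilon^2/(4d)$. They are also at most $4d$.

Put $P=(I-\Lambda/(4d))^T$, where $T$ is a constant with $(1-\varepsilon^2/(16d^2))^T\le\delta$. Then $P$ and $P^2$ are symmetric and stochastic, and have norm at most $\delta$ on the vectors of sum zero. Splitting the indicator vectors of $S$ and $S'$ into constant and sum-zero parts gives (\ref{eq:mixing}).

If $P(x,y)>0$, then $x$ is sent to $y$ by a composition of $T$ maps, each being the identity or some $\psi_i^{\pm1}$. Every such composition is an increasing matching, so we can take $t=(2d+1)^T$. The same argument applies to $P^2$.
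\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seven}(a)]
Take $P$ from Corollary \ref{cor:mixing}, with $\delta=10^{-100}$ and $N$ large. By (\ref{eq:mixing}), every entry of $P$ is at most $1/100$. Form a random subgraph $Y$ of its support by keeping each edge $xy$ independently with probability $100P(x,y)$. The number $n$ of edges has mean $100N$ and variance at most $100N$. So $80N\le n\le120N$ with probability tending to $1$.

Let $h=\lceil\delta N/24\rceil$, $k=24h$ and $\ell=25h$, so that $\delta N\le k\le2\delta N$. By (\ref{eq:mixing}), the expected number $\mu$ of edges inside a given set of $k$ vertices is at most
\[
100\left(\frac{k^2}{4N}+\frac{\delta k}{2}\right)\le100\delta k.
\]
The probability that this set spans at least $\ell$ edges is at most $\mu^\ell/\ell!\le(300\delta)^{25h}$. There are $\binom{2N}{k}\le(6/\delta)^{24h}$ such sets. The product of these bounds is $(6^{24}300^{25}\delta)^h$, which tends to $0$. We can therefore fix $Y$ with $80N\le n\le120N$ in which any $\ell$ edges have more than $k$ ends in total.

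Now split the vertices of $Y$. Replace each left vertex of degree $D$ by $\lceil D/4\rceil$ consecutive vertices, and share its edges among them so that each has degree at most $4$. Do the same on the right with $5$ in place of $4$. The resulting graph $X$ is still $t$-monotone, and any $\ell$ of its $n$ edges still have more than $k$ ends. Also
\[
|V(X)|\le\frac n4+\frac n5+2N\le0.475n.
\]
The graph $L(X)$ has $n$ vertices and maximum degree at most $3+4=7$. Its queue number is at most $2(t-1)$ by Proposition \ref{prop:queue}.

Take an $s$-stack layout of $L(X)$ and cut it into blocks of size $\ell$ as in Section \ref{sec:notation}. There are $m\le120/\delta+1$ blocks, and at least $n/\ell-1$ of them are full. Let $\beta$ be the number of scattered vertices. Since $b(v)\le5$, equation (\ref{eq:count}) gives
\[
0.96n-k\le\sum_v b(v)\le2|V(X)|+3\beta\le0.95n+3\beta.
\]
Hence $\beta\ge n/400$. On the other hand $\beta\le2s^3m$ by Corollary \ref{cor:scattered}. As $m$ is bounded, $s=\Omega(n^{1/3})$.
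\end{proof}

The same tools show that the case $r=2$ of Theorem \ref{thm:upper} is tight.

\begin{prop}\label{prop:three}
For infinitely many $n$, there is a $3$-colourable $n$-vertex graph with bounded degree, bounded queue number and stack number $\Omega(n^{1/3})$.
\end{prop}

\begin{proof}
Take $P$ from Corollary \ref{cor:mixing} with $\delta=1/12$. Let $G$ consist of three copies $V_1,V_2,V_3$ of $[N]$. Put the support of $P$ between $V_1,V_2$ and between $V_2,V_3$, and the support of $P^2$ between $V_1,V_3$. When the copies are listed one after another, each increasing matching is a queue. So the degree and queue number are bounded.

Cut an $s$-stack layout of $G$ into at most $40$ blocks of size at most $N/12$. Choose $x\in V_1$ uniformly, then $y\in V_2$ with probability $P(x,y)$, then $z\in V_3$ with probability $P(y,z)$. These vertices form a triangle. Summing (\ref{eq:mixing}) over the blocks and dividing by $N$ shows that any given two of $x,y,z$ share a block with probability at most $\frac1{12}+\delta=\frac16$. So the triangle is split with probability at least $\frac12$.

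No triangle is chosen with probability above $1/N$, so there are at least $N/2$ split triangles. Since degrees are bounded, $\Omega(N)$ of them are pairwise vertex-disjoint. Lemma \ref{lem:triangle} now gives $40s^3=\Omega(N)$.
\end{proof}

\section{Lex-monotone layouts}\label{sec:upper}

To turn a queue layout into a stack layout, we write the position of each vertex as a string of digits. We then order each colour class lexicographically, reading each digit upwards or downwards according to a sign vector. Orders built from sign patterns were used for products with a path in \cite{EHMNSW}.

For general graphs there is an extra difficulty: a queue may stretch distances badly, so that the digits at the two ends of an edge do not correspond. We first remove this stretching. The averaging argument is a discrete form of one used by Deroin, Kleptsyn and Navas \cite{DKN} to make circle homeomorphisms Lipschitz.

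Throughout, $<$ is the order of a $q$-queue layout of an $n$-vertex graph $G$. We write every edge as $uv$ with \emph{left end} $u$ and \emph{right end} $v$, where $u<v$.

\begin{lem}\label{lem:lipschitz}
There is a map $x\colon V(G)\to[0,2n)$ such that $x(v)-x(u)\ge1$ whenever $u<v$, and
\[
\frac1{8q}\le\frac{x(v')-x(v)}{x(u')-x(u)}\le8q
\]
whenever $uv$ and $u'v'$ are edges of the same queue with $u<u'$ and $v<v'$.
\end{lem}

\begin{proof}
Consider the $n-1$ gaps between consecutive vertices. For a gap $\gamma$ and a queue $Q$, define two vertices, when they exist:
\begin{itemize}
\item $u^*$ is the largest left end among edges of $Q$ whose right end precedes $\gamma$;
\item $v^*$ is the largest right end among edges of $Q$ whose left end precedes $\gamma$.
\end{itemize}
Write $\gamma\to\gamma'$ if, for some $Q$, the gap $\gamma'$ is next to $u^*$ or $v^*$. Each $\gamma$ points to at most $4q$ gaps. So the equations
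\begin{equation}\label{eq:weights}
w(\gamma')=1+\frac1{8q}\sum_{\gamma\to\gamma'}w(\gamma)
\end{equation}
have a solution, obtained by iteration, with $w\ge1$ and total weight at most $(n-1)(1+\frac12+\frac14+\cdots)<2n$. Let $x(v)$ be the total weight of the gaps before $v$.

Let $uv,u'v'\in Q$ be as in the statement, and let $\gamma$ lie between $v$ and $v'$. Then $u^*\ge u$ by definition. Also $u^*\le u'$, since otherwise the edge defining $u^*$ would nest inside $u'v'$. As $u<u'$, one of the gaps next to $u^*$ lies between $u$ and $u'$. Thus every gap between $v$ and $v'$ points to a gap between $u$ and $u'$. Summing (\ref{eq:weights}) over the latter gaps gives
\[
x(u')-x(u)\ge\frac{x(v')-x(v)}{8q}.
\]
Likewise, if $\gamma$ lies between $u$ and $u'$, then $v\le v^*\le v'$. This gives the other inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $V_1,\dots,V_{2r}$ be the classes of a proper colouring, and put $\rho=(r-1)/(2r-1)$. List the $r$-element subsets of $[2r]$ as $S_1,\dots,S_k$. Let $\sigma_i(h)$ be $+$ if $i\in S_h$ and $-$ otherwise. For $i\ne j$, a uniformly random $r$-subset contains both or neither of $i,j$ with probability $\rho$. So $\sigma_i$ and $\sigma_j$ agree in exactly $\rho k$ positions.

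Take $x$ from Lemma \ref{lem:lipschitz}, and let $z=\lceil(2n)^{1/k}\rceil$. The integers $\lfloor x(v)\rfloor$ are distinct. Write each with $k$ digits in base $z$, most significant first. Define an order $\prec$ that lists $V_1,\dots,V_{2r}$ one after another. Two vertices of $V_i$ are compared at the first position $h$ where their digits differ, and the smaller digit comes first if and only if $\sigma_i(h)=+$.

Fix a queue $Q$ and $i\ne j$. Let $E'$ consist of the edges of $Q$ with left end in $V_i$ and right end in $V_j$. There are at most $4r^2q$ such sets, so it suffices to partition $E'$ into $O_{q,r}(n^\rho)$ stacks for $\prec$.

Partially order $E'$ by placing $uv$ below $u'v'$ when $u\prec u'$ and $v\prec v'$. Two edges of $E'$ cross in $\prec$ exactly when they are comparable. A finite poset can be partitioned into as many antichains as there are elements in its longest chain. It therefore suffices to bound the size of a chain $M$.

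The edges of $M$ are disjoint and lie in one queue. So for $uv,u'v'\in M$,
\begin{equation}\label{eq:both}
u<u'\iff v<v',\qquad u\prec u'\iff v\prec v'.
\end{equation}
Fix $h$, and consider the edges $uv\in M$ for which the first $h-1$ digits of $u$ and of $v$ take prescribed values. We count the pairs $(\alpha,\beta)$ that occur as the $h$-th digits of $u$ and $v$.

By the first part of (\ref{eq:both}), these pairs form a chain in the coordinatewise order. In particular there are at most $2z$ of them.

Suppose in addition that $\sigma_i(h)\ne\sigma_j(h)$. The second part of (\ref{eq:both}) then forbids two pairs with $\alpha<\alpha'$ and $\beta<\beta'$. So the smallest and largest pairs agree in one coordinate, and that coordinate is constant along the chain. If $\alpha$ is constant, the values $x(u)$ differ by less than $z^{k-h}$. By Lemma \ref{lem:lipschitz}, the values $x(v)$ differ by less than $8qz^{k-h}$, so $\beta$ takes at most $8q+1$ values. The case of constant $\beta$ is symmetric.

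An edge is determined by the digits of its ends. Multiplying over $h=1,\dots,k$ gives
\[
|M|\le(2z)^{\rho k}(8q+1)^{(1-\rho)k}=O_{q,r}(n^\rho).
\]
Finally, every $q$-queue graph is $4q$-colourable \cite{DW}. Taking $r=2q$ gives $\rho=\frac12-\frac1{8q-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seven}(b)]
Colour the vertices of $G$ with four colours so that the number of monochromatic edges is as small as possible. Every vertex has at most one neighbour of its own colour, since some colour appears at most once among its neighbours. The monochromatic edges thus form a matching. Contract them to obtain a simple graph $G'$, which is $4$-colourable and has maximum degree at most $12$.

Hickingbotham and Wood \cite{HW} proved that contracting disjoint connected subgraphs of radius at most $1$ in a $q$-queue graph gives a graph whose queue number is bounded in terms of $q$. So Theorem \ref{thm:upper} with $r=2$ gives a layout of $G'$ with $s'=O_q(n^{1/3})$ stacks.

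Split each stack greedily into at most $23$ matchings. Replace each contracted vertex by its two original vertices, placed consecutively. An edge of $G'$ corresponds to at most four edges of $G$, and edges of $G$ arising from different edges of one matching do not cross. So four stacks suffice for each matching. One more holds the contracted edges, and $\sn(G)\le92s'+1$.
\end{proof}

\section{Open Problems}

With bounded queue number, the stack number is bounded for maximum degree $5$ and has growth exponent $1/3$ for maximum degree $7$. For maximum degree $6$, our bounds are $(\log n)^{1/4}$ and $n^{1/3}$.

\begin{problem}
Is the stack number of $n$-vertex graphs with maximum degree $6$ and bounded queue number at most polylogarithmic in $n$?
\end{problem}

Lemma \ref{lem:triangle} cannot give a lower bound beyond $n^{1/3}$, while the exponent in Theorem \ref{thm:upper} tends to $1/2$.

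\begin{problem}
Is Theorem \ref{thm:upper} tight for $r\ge3$? In particular, can $6$-colourable graphs with bounded queue number need $\Omega(n^{2/5})$ stacks?
\end{problem}

\end{document}
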